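\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\id}{{\rm id}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Hopf images, coinvariants and Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 16T15}

\begin{abstract}
We give a short proof of the Tannakian description of Hopf images due to Banica and Bichon, together with the inner faithfulness criteria for cosemisimple and compact Hopf algebras. The description and the criteria both come from one formula involving the coinvariant elements of the representation. The proof uses no duality theory, no Peter-Weyl decomposition and no Haar functional.
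\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Banica and Bichon in \cite{bb}, the Tannakian formulation of the notion of Hopf image. A representation $\pi : H \longrightarrow A$ of a Hopf algebra factors through a smallest quotient Hopf algebra $H_\pi$, its \textsl{Hopf image}, and it is \textsl{inner faithful} when $H_\pi=H$. Theorem 8.2 in \cite{bb} states that the $H_\pi$-colinear maps between two $H$-comodules can be recognized in $A$:
\begin{equation}\label{main}
\Hom_{H_\pi}(U,V)=\Hom(U_\pi,V_\pi)
\end{equation}
Theorems 8.4--8.7 there show that, in the cosemisimple and compact cases, these spaces also decide whether $\pi$ is inner faithful.

Our starting point is the case of a group algebra $H=k[\Gamma]$. Here everything is governed by the kernel $N$ of $\pi_{|\Gamma}$, and $k[N]$ has a description that makes sense for any Hopf algebra: it is
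$$K=\{x\in H \ | \ x_1\otimes \pi(x_2)=x\otimes 1\}$$
Put $K^+=K\cap\Ker(\varepsilon)$. We will see that $K^+$ always vanishes in $H_\pi$, and that any $g\in\Hom(U_\pi,H_\pi)$, where the target is the regular comodule $H$, satisfies
\begin{equation}\label{key}
g(u)\equiv \varepsilon(g(u_0))\,u_1 \pmod{K^+H}
\end{equation}
Taking for $g$ a coefficient of a map $U\longrightarrow V$ gives (\ref{main}). Taking for $g$ a projection onto the kernel of $H\longrightarrow H_\pi$ shows that this kernel is $K^+H$ when $H_\pi$ is cosemisimple, and this gives the criteria.

Let us compare this with the earlier proofs. In \cite{bb}, the equality (\ref{main}) is obtained by attaching to each map a matrix of relations, and computing the coproduct and the antipode of its entries. The criteria then need separate arguments: Peter-Weyl decompositions, duality in monoidal categories, an external lemma on compact Hopf algebras, and an adaptation to the $*$-case. Banica, Franz and Skalski \cite{bfs} gave an analytic proof of a criterion of this type for matrix representations, which relies on the theory of idempotent states. The proof in \cite[Theorem 14.6]{ba}, also for matrix representations, relies on Woronowicz's Tannaka duality. An operator algebraic treatment, for locally compact quantum groups, is in \cite{jks}.

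Like the original proof, ours exhibits a Hopf ideal inside $\Ker(\pi)$. However, one ideal serves for all maps at once, it is visibly $*$-stable, and its coproduct and antipode conditions are read off from a single inclusion, without bases. The separate arguments listed above are no longer needed. The comodules may moreover have any dimension.

The ingredients are classical. The algebra $K$ is the left kernel studied by Burciu \cite[Section 2]{bu}. He proved that $K$ is a left coideal subalgebra and, using annihilators of tensor powers, that $H_\pi=H/K^+H$ in the finite-dimensional case. The passage from $K$ to the coideal $K^+$, and the recovery of a quotient from its coinvariants, belong to Takeuchi's correspondence \cite{ta}. For Hopf algebra maps, the link between trivial coinvariants, fullness of corestriction and colinear sections is found in Chirvasitu's paper \cite{ch}. The element $g(u_0)S(u_1)$ behind (\ref{key}) is borrowed from the proof of the fundamental theorem of Hopf modules \cite[Section 4.1]{sw}. Our contribution is to apply this device directly to an arbitrary algebra map $\pi$, and to deduce from it both (\ref{main}) and the criteria. No result of \cite{bb} or of the other research papers above is assumed.

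The note is organized as follows. In Section 2 we recall the definitions and prove the two facts about $K$. In Section 3 we deduce Theorems 8.2 and 8.4 of \cite{bb}. Section 4 deals with compact Hopf algebras, and gives Theorems 8.5--8.7.

\medskip

\noindent
\textbf{Notations and conventions.} The base field $k$ is arbitrary, except in Section 4. Algebras and their morphisms are unital, and the antipode $S$ need not be bijective. Comodules are right comodules, and we use Sweedler's notation $\Delta(x)=x_1\otimes x_2$ and $\alpha_U(u)=u_0\otimes u_1$. We regard $H$ as a comodule via $\Delta$, and $k$ as the trivial comodule. A Hopf algebra is cosemisimple if it is a sum of simple subcomodules; all its comodules are then semisimple \cite{sw}.

\section{Hopf images and coinvariants}

In this section $\pi:H\longrightarrow A$ is a representation, that is, an algebra map from a Hopf algebra $H$ to an algebra $A$.

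\subsection{The Hopf image}
We first recall the constructions of \cite{bb}. The sum $I_\pi$ of the Hopf ideals contained in $\Ker(\pi)$ is again such a Hopf ideal. The \textbf{Hopf image} of $\pi$ is $H_\pi=H/I_\pi$, and $\pi$ is \textbf{inner faithful} if $I_\pi=(0)$. We write $p:H\longrightarrow H_\pi$ for the quotient map.

A \textbf{factorization} $(L,q,\varphi)$ of $\pi$ consists of a Hopf algebra surjection $q:H\longrightarrow L$ and an algebra map $\varphi:L\longrightarrow A$ with $\pi=\varphi\circ q$. Then $\Ker(q)\subset I_\pi$, so $\pi$ decomposes as
$$H\longrightarrow L\longrightarrow H_\pi\longrightarrow A$$
Thus the Hopf image is the final factorization of $\pi$.

\begin{definition}
For an $H$-comodule $U$, put $\alpha_U^\pi=(\id\otimes\pi)\circ\alpha_U$. A linear map $f:U\longrightarrow V$ between $H$-comodules is a \textbf{$\pi$-morphism} if
$$\alpha_V^\pi\circ f=(f\otimes\id)\circ\alpha_U^\pi$$
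These maps form the space $\Hom(U_\pi,V_\pi)$.
\end{definition}

In this notation, taken from \cite{bb}, the subscripts only record that coactions are composed with $\pi$. A composite of $\pi$-morphisms is a $\pi$-morphism. Applying the maps $H\longrightarrow L\longrightarrow H_\pi\longrightarrow A$ to the colinearity condition gives
\begin{equation}\label{easy}
\Hom_H(U,V)\subset\Hom_L(U,V)\subset\Hom_{H_\pi}(U,V)\subset\Hom(U_\pi,V_\pi)
\end{equation}

\subsection{Coinvariants}
Consider the algebra map
$$\gamma=(\id\otimes\pi)\circ\Delta:H\longrightarrow H\otimes A$$
The space of \textbf{coinvariants} of $\pi$ is $K=\{x\in H \ | \ \gamma(x)=x\otimes 1\}$. We have $K=k1\oplus K^+$, where $K^+=K\cap\Ker(\varepsilon)$. Everything rests on the next two lemmas.

\begin{lemma}\label{one}
The ideal $HK^+H$ is a Hopf ideal contained in $\Ker(\pi)$. In particular $p(K^+H)=0$.
\end{lemma}

\begin{proof}
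Let $x\in K^+$. Applying $\varepsilon\otimes\id$ to $\gamma(x)=x\otimes1$ gives $\pi(x)=0$. Applying $\Delta\otimes\id$ gives $x_1\otimes\gamma(x_2)=x_1\otimes x_2\otimes 1$, that is, $\Delta(x)\in H\otimes K$. Since $K=k1\oplus K^+$ and $x_1\varepsilon(x_2)=x$, we get
$$\Delta(x)\in x\otimes 1+H\otimes K^+$$
Hence $K^+$ is a coideal. The map $a\otimes b\longmapsto S(a)b$ turns the same inclusion into $0\in S(x)+HK^+$. So $S(K^+)\subset HK^+$, and $HK^+H$ is a Hopf ideal.
\end{proof}

\begin{lemma}\label{two}
Let $U$ be an $H$-comodule and let $g:U\longrightarrow H$ be a $\pi$-morphism. Then for any $u\in U$ we have
$$g(u)-\varepsilon(g(u_0))\,u_1\in K^+H$$
\end{lemma}

\begin{proof}
The hypothesis reads $\gamma(g(u))=g(u_0)\otimes\pi(u_1)$. The element $c(u)=g(u_0)S(u_1)$ lies in $K$, because
$$\gamma(c(u))=\big(g(u_0)\otimes\pi(u_1)\big)\big(S(u_3)\otimes\pi(S(u_2))\big)=g(u_0)S(u_1)\otimes 1$$
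Now $g(u)=c(u_0)u_1$, and $c(u)$ is congruent modulo $K^+$ to $\varepsilon(c(u))1=\varepsilon(g(u))1$. The result follows.
\end{proof}

\section{Tannaka duality}

In this section we apply Lemma \ref{two} twice. The first application is the Tannakian description of the Hopf image, which is Theorem 8.2 and Corollary 8.3 in \cite{bb}.

\begin{theorem}\label{tannaka}
Let $\pi:H\longrightarrow A$ be a representation of a Hopf algebra, let $(L,q,\varphi)$ be a factorization of $\pi$, and let $U,V$ be arbitrary $H$-comodules. Then
$$\Hom_H(U,V)\subset\Hom_L(U,V)\subset\Hom_{H_\pi}(U,V)=\Hom(U_\pi,V_\pi)$$
If $\pi$ is inner faithful, the four spaces coincide.
\end{theorem}

\begin{proof}
By (\ref{easy}), we only have to show that a $\pi$-morphism $f:U\longrightarrow V$ is $H_\pi$-colinear. For $\psi\in V^*$, the map $(\psi\otimes\id)\circ\alpha_V:V\longrightarrow H$ is $H$-colinear. Hence $g=(\psi\otimes\id)\circ\alpha_V\circ f$ is a $\pi$-morphism, with $\varepsilon\circ g=\psi\circ f$. Lemmas \ref{one} and \ref{two} give
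$$\psi(f(u)_0)\,p(f(u)_1)=p(g(u))=\psi(f(u_0))\,p(u_1)$$
Since $\psi$ is arbitrary, $f$ is $H_\pi$-colinear.
\end{proof}

The second application computes the ideal $I_\pi$.

\begin{proposition}\label{ideal}
If $H_\pi$ is cosemisimple, then $I_\pi=K^+H$.
\end{proposition}

\begin{proof}
Being the kernel of the $H_\pi$-colinear map $p$, the ideal $I_\pi$ is an $H_\pi$-subcomodule of $H$. So there is an $H_\pi$-colinear projection $g:H\longrightarrow H$ onto $I_\pi$. It is a $\pi$-morphism with $\varepsilon\circ g=0$, and Lemma \ref{two} gives $I_\pi=g(H)\subset K^+H$. The other inclusion is Lemma \ref{one}.
\end{proof}

We can now prove the inner faithfulness criterion. The equivalence of (1) and (2) below is Theorem 8.4 in \cite{bb}.

\begin{theorem}\label{criterion}
Let $\pi:H\longrightarrow A$ be a representation, with $H$ and $H_\pi$ cosemisimple. Let $\mathcal F$ be a family of $H$-comodules such that each simple $H$-comodule embeds in a member of $\mathcal F$. The following conditions are equivalent.
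\begin{enumerate}
\item $\pi$ is inner faithful.
\item $\Hom_H(U,V)=\Hom(U_\pi,V_\pi)$ for all simple $H$-comodules $U,V$.
\item $\Hom_H(k,W)=\Hom(k_\pi,W_\pi)$ for all $W\in\mathcal F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{tannaka}, (1) implies (2) and (3). Since (2) contains condition (3) for the family of simple comodules, it remains to show that (3), for any family, implies (1).

As $H$ is a direct sum of simple comodules, there are $H$-colinear maps $t_i:H\longrightarrow W_i$, with $W_i\in\mathcal F$ and $\bigcap_i\Ker(t_i)=(0)$. Let $x\in K^+$. The map $k\longrightarrow H$, $1\longmapsto x$, is a $\pi$-morphism, so its composite with $t_i$ is $H$-colinear by (3). This says that $(t_i\otimes\id)(\Delta(x)-x\otimes1)=0$ for all $i$. Hence $\Delta(x)=x\otimes1$, and $x=\varepsilon(x)1=0$. Thus $K^+=(0)$, and $I_\pi=(0)$ by Proposition \ref{ideal}.
\end{proof}

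\section{Compact Hopf algebras}

In this section $k=\C$, and $\pi:H\longrightarrow A$ is a $*$-representation of a Hopf $*$-algebra on a $*$-algebra. As in \cite{bb}, $I_\pi$ now stands for the sum of the Hopf $*$-ideals contained in $\Ker(\pi)$. The Hopf image $H_\pi=H/I_\pi$, the factorizations and inner faithfulness are understood accordingly.

The results of Section 3 hold in this setting, with the same proofs. Indeed, they use only that $I_\pi$ is a Hopf ideal with
$$K^+\subset I_\pi\subset\Ker(\pi)$$
Since $\gamma$, $\varepsilon$ and $x\longmapsto x\otimes 1$ preserve $*$, the space $K^+$ is $*$-stable. So the ideal in Lemma \ref{one} is a Hopf $*$-ideal, and we still have $K^+\subset I_\pi$.

Recall that $H$ is \textbf{compact} if each finite-dimensional $H$-comodule has a basis whose matrix of coefficients $(u_{ij})$ is unitary, that is, satisfies $S(u_{ij})=u_{ji}^*$. The next fact is standard (see \cite[Chapter 11]{ks}), and we include its proof for completeness.

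\begin{lemma}\label{compact}
Any quotient Hopf $*$-algebra $L$ of a compact Hopf algebra $H$ is cosemisimple. In particular $H$ is cosemisimple.
\end{lemma}

\begin{proof}
As an $L$-comodule, $L$ is a quotient of $H$, and $H$ is a sum of finite-dimensional comodules with unitary matrices of coefficients. It suffices to check that such an $L$-comodule is semisimple. After a unitary change of basis, a given subcomodule is spanned by the first $d$ basis vectors, so that $u_{ij}=0$ for $j\leq d<i$. Then $u_{ji}=S(u_{ij})^*=0$ for the same indices, and the remaining basis vectors span a complementary subcomodule.
\end{proof}

Let $U$ be a finite-dimensional $H$-comodule. For a word $x$ in two letters, let $U^x$ be the corresponding tensor product of copies of $U$ and $U^*$, the empty word giving $\C$. The comodule $U$ is \textbf{faithful} if every finite-dimensional $H$-comodule is a subquotient of a direct sum of comodules $U^x$. The three assertions below are Theorems 8.5, 8.6 and 8.7 in \cite{bb}.

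\begin{theorem}
Let $\pi:H\longrightarrow A$ be a $*$-representation of a compact Hopf algebra on a $*$-algebra.
\begin{enumerate}
\item $\pi$ is inner faithful if and only if $\Hom_H(U,V)=\Hom(U_\pi,V_\pi)$ for all simple $H$-comodules $U,V$.
\item If $U$ is a faithful $H$-comodule, then $\pi$ is inner faithful if and only if $\Hom_H(\C,U^x)=\Hom(\C_\pi,U^x_\pi)$ for all words $x$.
\item If $U$ is faithful and self-dual, then $\pi$ is inner faithful if and only if $\Hom_H(\C,U^{\otimes n})=\Hom(\C_\pi,U^{\otimes n}_\pi)$ for all $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{compact}, both $H$ and $H_\pi$ are cosemisimple, so Theorem \ref{criterion} applies and gives (1). If $U$ is faithful, then by semisimplicity each simple comodule embeds in some $U^x$, and we get (2) by taking $\mathcal F=\{U^x\}$. If moreover $U\simeq U^*$, each $U^x$ is isomorphic to a tensor power of $U$, and we get (3) by taking $\mathcal F=\{U^{\otimes n}\}$.
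\end{proof}

\end{document}
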